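# Optimal Adaptive Single-Photon Phase Estimation Beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive phase estimation with single photons is a standard testbed for machine learning in quantum metrology. Many protocols reach the standard quantum limit asymptotically, so the quality of a feedback strategy is decided by the corrections to that limit. Here we determine these corrections for the best possible strategy. Without noise, a parameter-free rule comes within $O(N^{-5/2})$ of the Holevo variance of the optimal joint measurement on $N$ photons, and no feedback rule improves this order. At visibility $v<1$, the largest attainable inverse variance is $v^2N-(1-v^2)[\ln N+\sqrt{\ln N/(2\pi)}\,]+o(\sqrt{\ln N})$, and we construct a protocol that reaches it. Furthermore, the parameter-free rule saturates the noisy Cramér–Rao bound to leading order at every visibility, without knowledge of the noise. The lower bounds apply to all feedback policies, however they are trained.

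---

*Introduction. –* The variance of a phase estimated with $N$ independent photons is limited by the standard quantum limit $1/N$ [1]. The optimal joint measurement on these photons is known [2]. Adaptive measurements on individual probes attain the Cramér–Rao bound to leading order [3–5], and for ideal probes even fixed measurements do [6]. Ambiguous likelihoods are a recognized obstacle when the phase ranges over the whole circle [7]. These results concern the coefficient of $1/N$, and do not rank the protocols that share it.

For finite $N$, feedback has been designed by greedy Bayesian optimization [8] and by machine learning [9]. Lumino *et al.* [10] tested such methods experimentally and introduced the Gaussian Optimal (GO) rule. They found that it reaches the standard quantum limit, and that it approaches the noisy bound for moderate but not for strong noise. Recent limited-data protocols are also assessed numerically [11,12]. The closest analytical results address different problems. Wiseman and Killip expanded the variance of particular adaptive homodyne schemes [13]. Lai and Robbins found a logarithmic cumulative cost in adaptive regression [14]. Yuan and Shi determined the order of the cumulative regret of quantum phase control, whose operating point is a fringe extremum [15]. To our knowledge, the corrections to the optimal variance of single-photon feedback have not been determined.

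In this article we obtain them for the setting of Ref. [10], through explicit protocols and matching lower bounds. All results are analytical and are proved in the Methods.

*Adaptive phase estimation protocols. –* Photons cross a Mach–Zehnder interferometer one at a time. The unknown phase $\phi$ is uniform on the circle. We write the feedback phase as $\Phi_k=\theta_k+\pi/2$ and the click $x_k\in\{0,1\}$ as $y_k=(-1)^{x_k}$, so that

$$p(y_k|\phi;\theta_k)=\tfrac12\,[1+v\,y_k\sin(\phi-\theta_k)].\tag{1}$$

The visibility $v\in(0,1]$ covers both noise models of Ref. [10]. Depolarizing noise gives $v=1-p$, and phase noise gives $v=e^{-\kappa^2/2}$.

A *protocol* chooses each $\theta_k$ from the earlier clicks and finally returns $\phi_{\rm est}$. It may be randomized and may depend on $N$ and $v$. Its sharpness is $S=\mathbb E\cos(\phi-\phi_{\rm est})$, with the average including $\phi$. Its Holevo variance is $V=S^{-2}-1$, taken as infinite if $S\le0$. We denote the infimum of $V$ over all protocols by $V_N^*$. For given feedback, the best estimate is the circular mean of the posterior, which we call the Bayes estimate. Below, $c$ and $C$ are positive constants independent of $N$, and $v$ is fixed as $N$ grows.

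*Spiral feedback. –* Consider the policy

$$\theta_1=0,\qquad\theta_{k+1}=\theta_k+y_k\arcsin(k^{-1/2}).\tag{2}$$

Its steps are the angles of the spiral of Theodorus. It has the last-click form used in Ref. [9] but needs no training, and it is a discrete counterpart of the homodyne feedback in Ref. [13].

For $v=1$, the optimal joint measurement has sharpness $2^{-N}\sum_k[\binom Nk\binom N{k+1}]^{1/2}$ [2,6]. This equals $\mathbb E\sqrt{1-\bar y^2}$, where $\bar y$ is the mean of $N+1$ fair signs. Expanding the square root gives the variance

$$V_N^{\rm col}=\frac1N+\frac1{2N^2}+O(N^{-3}).\tag{3}$$

**Theorem 1.** *Let $v=1$. For large $N$,*

$$cN^{-5/2}\le V_N^*-V_N^{\rm col}\le CN^{-5/2}.\tag{4}$$

*The upper bound is attained by the spiral policy with the Bayes estimate.*

Feedback therefore reproduces both terms of Eq. (3). The remaining gap is caused already by the first photon. Its click leaves a zero in the likelihood, and the true phase lies within $N^{-1/2}$ of that zero with probability of order $N^{-3/2}$.

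*Robustness to noise. –* We first leave the protocol uninformed about the noise, as in Ref. [10]. Following the averaging method of stochastic approximation [16], let $\bar\theta$ be the mean of $\theta_{m+1},\dots,\theta_N$, with $m=\lceil N^{9/10}\rceil$.

**Theorem 2.** *For every $v\in(0,1]$, the spiral policy with estimate $\bar\theta$ has $V=[1+O(N^{-1/10})]/(v^2N)$.*

When $v$ is known, the optimum can be identified much more precisely.

**Theorem 3.** *Let $0<v<1$. For every $N$, every protocol with finite $V$ obeys*

$$\frac1V+(1-v^2)\ln\frac{8}{\pi eV}\le v^2N.\tag{5}$$

*Moreover, as $N\to\infty$,*

$$\frac1{V_N^*}=v^2N-(1-v^2)\left[\ln N+\sqrt{\frac{\ln N}{2\pi}}\,\right]+o(\sqrt{\ln N}).\tag{6}$$

The noisy Cramér–Rao bound $1/(v^2N)$ is thus never attained exactly. For $N=40$ and $p=0.25$, Eq. (5) gives $1/V<21.2$, against $v^2N=22.5$. For $p=0.5$ it gives $1/V<8.5$, against $10$.

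The logarithm in Eq. (6) is the cost of locating the steepest point of the fringe. The square root is the additional cost of excluding the opposite phase $\phi+\pi$. These two tasks suggest the following protocol. Set $n=\lfloor N/3\rfloor$, $\lambda=\ln N$ and $\eta=\min\{1/4,\lambda^{-1/3}\}$, and fix $0<a\le v^2(1-v)^2/8$.

1. **Track.** For $n$ photons use the Robbins–Monro rule [17] $\theta_{k+1}=\theta_k+(1+\eta)y_k/(vk)$. Let $\theta_*=\theta_{n+1}$, $A=[\theta_*-a,\theta_*+a]$ and $A'=A+\pi$. Abort if the posterior probability outside $A\cup A'$ exceeds $N^{-2}$. Otherwise let $Q$ be the posterior probability of $A'$, and set $H=[\ln(N^2Q)]_+$.
2. **Verify.** Run a sequential test [18] with settings $\theta_k=\theta_*-\sigma_ka$, where the $\sigma_k$ are independent fair signs. With $b=v\sin a\cos a$, stop as soon as $\Lambda=2\,\mathrm{artanh}(b)\sum\sigma_ky_k\ge H$. No photon is needed if $H=0$. Abort if $n$ photons do not suffice.
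3. **Hold.** Measure the remaining photons at $\theta_*$. After an abort, split them evenly between $\theta=0$ and $\theta=\pi/2$ instead. Return the Bayes estimate.

This protocol attains Eq. (6) with the square-root term multiplied by at most $\cos^{-4}a$. Letting $a\to0$ slowly enough with $N$ removes that factor.

*Comparison with other techniques. –* Let $\tau=N^{-1}\sum_k\mathbb E\sin^2(\phi-\theta_k)$ measure how far a protocol works from the steepest point of the fringe.

**Proposition 4.** *(i) Every protocol obeys*

$$V\ge V_N^{\rm col}+\frac{\tau^2/8-o(1)}{N^2}\quad(v=1),\qquad V\ge\frac1{v^2N}\left[1+\frac{(1-v^2)\tau}{1-\tau}\right]\quad(v<1).$$

*(ii) Every non-adaptive protocol obeys $V\ge1/N+cN^{-3/2}$ for $v=1$ and large $N$, and $1/V\le N(1-\sqrt{1-v^2})$ for $v<1$.*

For a narrow posterior with mean $\mu$ and variance $\sigma^2$, the GO rule (Eq. (5) of Ref. [10]) gives

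$$\cos(\Phi-\mu)=e^{\sigma^2/2}\left(\sqrt{\frac{4-\sigma^2}{2-\sigma^2}}-1\right)\ge\sqrt2-1.$$

Whenever its posterior concentrates at the true phase, it therefore has $\liminf\tau\ge(\sqrt2-1)^2$. Under noise, its variance then exceeds the Cramér–Rao bound asymptotically by a factor of at least $1+(1-v^2)(\sqrt2-1)/2$. Table I summarizes the comparison.

| | $V-V_N^{\rm col}$ for $v=1$ | $v^2N-1/V$ for $v<1$ |
|---|---|---|
| Non-adaptive | $\ge cN^{-3/2}$ | $\ge cN$ |
| GO, when it converges | $\ge cN^{-2}$ | $\ge cN$ |
| Protocols of this work | $O(N^{-5/2})$ | $(1-v^2)[\lambda+\sqrt{\lambda/(2\pi)}]+o(\sqrt\lambda)$ |
| Bound on all protocols | $\ge cN^{-5/2}$ | $\ge(1-v^2)[\lambda+\sqrt{\lambda/(2\pi)}]-o(\sqrt\lambda)$ |

**Table I.** Distance from the ideal precision for large $N$, with $\lambda=\ln N$.

*Conclusions and perspectives. –* We have determined how closely single-photon feedback can approach the ultimate precision, with and without noise. No learning algorithm for this interferometer can improve the order in Eq. (4) or any of the three terms in Eq. (6).

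Equation (5) holds for all $N$, whereas our performance guarantees are asymptotic and their constants are not optimized. They do not establish an advantage at the small photon numbers tested in Ref. [10]. The optimal constant in Eq. (4), the corrections for unknown visibility and the multiparameter case remain open.

## Methods

*Notation and basic inequalities. –* Constants may depend on $v$ and $a$ and may change between lines. Put

$$\varepsilon_k=\phi-\theta_k,\quad s_k=\sin\varepsilon_k,\quad w_k=vs_k,\quad z_k=y_ks_k,\quad\delta=\phi-\phi_{\rm est}.$$

We often use $R=2(1-S)$, for which $V=R+\frac34R^2+\cdots$ is a series with positive coefficients. Define

$$L(\psi)=\prod_k[1+vy_k\sin(\psi-\theta_k)],\qquad\ell=\ln L,\qquad J=-\ell''.$$

These are evaluated at $\phi$ when no argument is shown. The joint law of phase and record has density $L$ relative to the law in which the $y_k$ are fair signs independent of $\phi$. Martingales are taken with respect to $\phi$ and the past record.

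Differentiation gives $J=\sum j_k$ with $j_k=(v^2+vz_k)/(1+vz_k)^2$. The Fisher information $F=\mathbb E\ell'^2=\mathbb EJ$ equals $N$ for $v=1$. For $v<1$,

$$F=v^2N-(1-v^2)\,\mathbb ET,\qquad T=\sum_k\frac{w_k^2}{1-w_k^2}.\tag{7}$$

Integration by parts in $\phi$ gives $S=-\mathbb E[\ell'\sin\delta]$. Cauchy–Schwarz then gives $S^2\le F\,[1-S^2-\mathrm{Var}(\cos\delta)]$, that is,

$$\mathrm{Var}(\cos\delta)\le S^2(V-1/F).\tag{8}$$

In particular $1/V\le F$, a van Trees inequality [19]. With Eq. (7), this proves Proposition 4 for $v<1$. Part (i) follows from convexity of $x/(1-v^2x)$, and part (ii) from averaging over uniform $\varepsilon_k$.

We also use the bound

$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos\delta)}d\delta\le\sqrt{\frac{\pi}{8x}},\tag{9}$$

which follows from $1-\cos\delta\ge2\delta^2/\pi^2$. Finally, we use the Brascamp–Lieb inequality [20]: a density proportional to $e^\ell$ on an interval where $J>0$ satisfies $\mathrm{Var}(g)\le\langle g'^2/J\rangle$.

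*Localization of the spiral policy. –* For any rule $\theta_{k+1}=\theta_k+y_k\Delta_k$, the density $q_k/(2\pi)$ of $\varepsilon_{k+1}$ obeys $q_0=1$ and

$$q_k(\varepsilon)=\frac12\sum_{y=\pm1}[1+vy\sin(\varepsilon+y\Delta_k)]\,q_{k-1}(\varepsilon+y\Delta_k).\tag{10}$$

Thus $q_k$ is a nonnegative trigonometric polynomial of degree at most $k$ and mean one, so $q_k\le2k+1$. Write $u=1-\cos\varepsilon$.

**Lemma 1.** *For the spiral policy, $q_k\le e^4(2k+1)G_k$, where $G_k=e^{-v\sqrt k\,u/2}$.*

*Proof.* Where $v\sqrt k\,u\le8$, the claim follows from $q_k\le2k+1$. Elsewhere $k>16$, and we use induction. Since $\sin\Delta_k=k^{-1/2}$,

$$\sqrt k\cos\varepsilon=\sqrt{k-1}\cos(\varepsilon+y\Delta_k)+y\sin(\varepsilon+y\Delta_k).\tag{11}$$

Also $vy\sin(\varepsilon+y\Delta_k)=a_0+ya_1$, where $a_0=v\cos\varepsilon/\sqrt k$ and $a_1=v\sqrt{1-1/k}\,\sin\varepsilon$. The map (10) therefore sends $G_{k-1}$ to $G_k$ times

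$$e^{v(\sqrt k-\sqrt{k-1})/2-a_0/2}\left[(1+a_0)\cosh\frac{a_1}2-a_1\sinh\frac{a_1}2\right].$$

The Taylor series gives $\cosh(a_1/2)-a_1\sinh(a_1/2)\le1-3a_1^2/8$. As $|a_0|\le1/4$, the bracket is at most $1+a_0-v^2\sin^2\varepsilon/4$. The logarithm of the whole factor is then at most

$$\frac{v(0.3+0.5\cos\varepsilon)}{\sqrt k}-\frac{v^2\sin^2\varepsilon}4.$$

This is nonpositive if $\cos\varepsilon\le-0.6$. Otherwise $\sin^2\varepsilon\ge0.4u$, and it is at most $0.8v/\sqrt k-0.1v^2u<0$. ∎

*Proof of Theorem 2. –* Let $\mathcal G$ be the event that $\theta_{m+1},\dots,\theta_{N+1}$ all lie within circular distance $N^{-1/5}$ of $\phi$. By Lemma 1, $P(\mathcal G^c)\le CN^2e^{-cN^{1/20}}$.

On $\mathcal G$ the steps are small, so one real representative of $\phi$ has $|\varepsilon_k|\le N^{-1/5}$ throughout. Take sums over $m<k\le N$. Summation by parts in $y_k=(\varepsilon_k-\varepsilon_{k+1})/\Delta_k$ gives $\sum y_k=O(N^{3/10})$. Moreover, $\sum(\varepsilon_k-s_k)=O(N^{2/5})$. Hence

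$$v(N-m)(\phi-\bar\theta)=-\Xi+O(N^{2/5}),\qquad\Xi=\sum(y_k-w_k).\tag{12}$$

The martingale $\Xi$ has $\mathbb E\Xi^2\le N-m$. This gives the upper bound on $V$, and Eq. (8) gives the lower bound. ∎

Let $D$ be the circular distance between $\phi$ and $\bar\theta$. Applying Azuma's inequality to Eq. (12) also gives, for each fixed $r$,

$$\mathbb E[D^r1_{\mathcal G}\mid\phi,y_1,\dots,y_m]\le C_rN^{-r/2}.\tag{13}$$

*Upper bound in Theorem 1. –* For $v=1$, the $k$th factor of $L$ is $1-\cos(\psi-\zeta_k)$, with a zero at $\zeta_k=\theta_k-y_k\pi/2$. Let $d_k$ be the circular distance from $\phi$ to $\zeta_k$. Then $j_k=1/(1-\cos d_k)\ge1/2$, and $j_k$ has conditional mean one.

By Lemma 1, the numbers $\rho_k=\sup_{\pi/4\le|\varepsilon|\le\pi}q_{k-1}(\varepsilon)$ are summable. A click with $d_k=d$ has probability at most $d^2/4$. The density of $d_k$ is therefore at most $\rho_kd^2$ for $d\le\pi/4$. In addition, telescoping Eq. (11) gives $\sum\mathbb Es_k^2=\sqrt N\,\mathbb E\cos\varepsilon_{N+1}\le\sqrt N$.

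We first bound $\Omega=\mathbb E[(J-N)^2/J]=N^2\mathbb E[1/J]-N$. The martingale $J_k=N+\sum_{i\le k}(j_i-1)$ runs from $N$ to $J$ and satisfies $J_k\ge\max(N/2,j_k)$. Hence

$$\Omega=N^2\sum_k\mathbb E\frac{(j_k-1)^2}{J_{k-1}^2J_k}\le4\sum_k\mathbb E\frac{(j_k-1)^2}{\max(N/2,j_k)}.$$

If $d_k>\pi/4$, then $|j_k-1|\le4|s_k|$. Otherwise the last fraction is at most $C\min(N^{-1}d_k^{-4},d_k^{-2})$. Therefore

$$\Omega\le\frac CN\sum_k\mathbb Es_k^2+\frac C{\sqrt N}\sum_k\rho_k=O(N^{-1/2}).\tag{14}$$

Next, represent the posterior on $(\bar\theta-\pi,\bar\theta+\pi]$, and denote its averages by $\langle\cdot\rangle$. By continuity, there is a $\mu$ in the closure of this interval for which $g(\phi)=2\sin[(\phi-\mu)/2]$ has $\langle g\rangle=0$. It suffices to analyze the estimate $\mu$, since the Bayes estimate is at least as good. Its risk is

$$R=\mathbb E\langle g^2\rangle=\tfrac12\mathbb E\,[g(\phi)-g(\tilde\phi)]^2,$$

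where $\tilde\phi$ is a second, conditionally independent posterior sample.

The zeros $\zeta_k$ cut the interval into pieces on which $J>0$. By the Brascamp–Lieb inequality, pairs in the same piece contribute at most $\mathbb E[g'^2/J]=\mathbb E[(1-g^2/4)/J]$.

For pairs in different pieces, we may assume by symmetry that $\phi$ is the sample farther from $\bar\theta$. Then $|\phi-\tilde\phi|\le2D$, and a zero lies between the samples. As $|g'|\le1$, these pairs contribute at most $4\,\mathbb E[D^21\{\min_kd_k\le2D\}]$.

The event $\mathcal G^c$ is negligible. On $\mathcal G$, for large $N$, the condition $d_k\le2D$ forces $k\le m$ and $d_k\le\pi/4$. Using Eq. (13) with $r=2$ and $r=6$, the contribution is at most

$$\frac CN\sum_k\rho_k\int_0^\infty x^2\min\{1,(Nx^2)^{-2}\}\,dx=O(N^{-5/2}).$$

Finally, $\mathbb Eg^4\le\mathbb E(\phi-\tilde\phi)^4\le16\,\mathbb ED^4=O(N^{-2})$, and $\mathbb E(1-N/J)_+^2\le\Omega/N$. Cauchy–Schwarz gives $\mathbb E[g^2/J]\ge R/N-O(N^{-11/4})$. Collecting terms,

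$$\left(1+\frac1{4N}\right)R\le\frac1N+\frac\Omega{N^2}+O(N^{-5/2}).$$

By Eq. (14), $V\le1/N+1/(2N^2)+O(N^{-5/2})$. ∎

*Lower bounds without noise. –* We use a weighted van Trees argument [19], with a weight that may depend on the record.

**Lemma 2.** *Let $v=1$. Let $B$ be a function of the record and $\phi$ that is periodic and Lipschitz in $\phi$, with $|B|\le1$. Put $h=1-B$ and $t=2(1-\cos\delta)$. Then*

$$R+\frac{\mathbb E[ht]}{4N}\ge\frac1N+\frac\Gamma{N^2}-\frac C{N^3},\qquad\Gamma=\mathbb E[2(J-N)B-JB^2-B'^2].$$

*Proof.* The function $f(\delta)=(1+t/8)\sin\delta$ satisfies $f^2\le t-3t^3/64$ and $f'=1-t/8-t^2/8$. Integration by parts in $\phi$ gives

$$\mathbb E[f\,(h'+h\ell')]=-\mathbb E[hf'],\qquad\mathbb E(h'+h\ell')^2=\mathbb E[h'^2+h^2J].$$

Expand $\mathbb E[f+(h'+h\ell')/N]^2\ge0$ and use $\mathbb EJ=N$. This yields

$$R\ge\frac{N+\Gamma}{N^2}-\frac{\mathbb E[ht]}{4N}+\mathbb E\left[\frac{3t^3}{64}-\frac{ht^2}{4N}\right].$$

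Since $h\le2$, the last bracket is pointwise at least $-C/N^3$. ∎

Take $B=\frac14(1-\sqrt Nd)_+^2$ with $d=\min_kd_k$. Then $h\le1$ and $B'^2=NB$ almost everywhere, while $J\ge2/d^2$. The integrand of $\Gamma$ is at least $B(7J/4-3N)$. This is nonnegative everywhere, and at least $N/2$ when $d\le d_0=1/(2\sqrt N)$. Hence $\Gamma\ge\frac N2P(d\le d_0)$.

For any protocol $\varepsilon_1$ is uniform, so $P(d_1\le d_0)=(d_0-\sin d_0)/\pi\ge cN^{-3/2}$. Thus $\Gamma\ge cN^{-1/2}$, and Lemma 2 completes Theorem 1.

For a non-adaptive protocol, the same probability holds for every $k$. Given $\phi$ and the settings, the events $d_k\le d_0$ are independent, each with probability at most $1/(16N)$. Their union has at least half the sum of their probabilities. Thus $\Gamma\ge c\sqrt N$, which proves Proposition 4(ii).

For Proposition 4(i), take $B=-\beta U/N$, with $\beta=\tau/8$ and the martingale $U=\sum(z_k-s_k^2)$. Orthogonality of increments gives $\mathbb E[(J-N)U]=-N\tau$. Weighting the law by $j_k$ replaces $y_k$ with a fair sign, under which $U$ is a martingale plus a term of modulus at most one. Therefore $\mathbb E[j_kU^2]\le4N$. Since $|U'|\le2N$, we obtain

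$$\Gamma\ge2\beta\tau-8\beta^2=\tau^2/8.$$

Azuma's inequality gives $\mathbb E[ht]\le(1+N^{-1/3})R+o(1/N)$, and Lemma 2 concludes the proof. ∎

*Lower bounds with noise. –* From now on $v<1$. Define the martingale $W=\sum(y_k-w_k)\,\mathrm{artanh}\,w_k$. The identity $\ln(1+yw)=y\,\mathrm{artanh}\,w+\frac12\ln(1-w^2)$ gives

$$2\ell=2W+\sum_k\sum_{i\ge1}\frac{w_k^{2i}}{i(2i-1)}\le2W+T-\frac56\sum_kw_k^4.\tag{15}$$

It also gives

$$X:=\tfrac12[\ell(\phi)-\ell(\phi+\pi)]\le W+T,\qquad\ell(\phi+\pi)\le2W-3\ell(\phi).\tag{16}$$

Here we used $w\,\mathrm{artanh}\,w\le w^2/(1-w^2)$ and $w\,\mathrm{artanh}\,w+\ln(1-w^2)\le0$, both evident from the Taylor series.

Under the weight $1/L$, the error $\delta$ is uniform. Jensen's inequality and Eq. (9) therefore give

$$\mathbb E\ell\ge-\frac{xR}2-\ln\mathbb E\frac{e^{-x(1-\cos\delta)}}L\ge-\frac{xR}2+\frac12\ln\frac{8x}\pi.$$

Choose $x=1/R$ and use $R\le V$. Equation (15) then yields $\mathbb ET\ge2\mathbb E\ell\ge\ln[8/(\pi eV)]$. Together with Eqs. (7) and (8), this proves Eq. (5).

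The next lemma serves both directions of Eq. (6). Its first part is a version of Rissanen's coding bound [21].

**Lemma 3.** *Suppose a sequence of protocols has $R=O(1/N)$ and $\mathbb ET\le(1+o(1))\lambda$. Then*

$$\mathbb E(\lambda-2\ell)_+=O(1),\qquad\mathbb EW_\pm=(1+o(1))\sqrt{\lambda/(2\pi)},$$

*where $W_\pm$ are the positive and negative parts of $W$.*

*Proof.* Write

$$\lambda/2-\ell=N(1-\cos\delta)+\ln[\sqrt N\,e^{-N(1-\cos\delta)}/L].$$

The first claim follows from $(\ln x)_+\le x$ and Eq. (9).

Taking expectations in Eq. (15) now shows $\mathbb E\sum w_k^4=o(\lambda)$. The predictable variance of $W$ is $T+O(\sum w_k^4)$, so $\mathbb EW^2=O(\lambda)$. From $T\ge2\ell-2W$ we get $\mathbb E(\lambda-T)_+=O(\sqrt\lambda)$. With the hypothesis on $\mathbb ET$, this gives $T/\lambda\to1$ in $L^1$.

Thus $W/\sqrt\lambda$ has uniformly vanishing increments, and its predictable variance tends to one in probability. By the martingale central limit theorem [22, Cor. 3.1], it converges in law to a standard normal variable. Its second moments are bounded, so the means of its positive and negative parts converge to $1/\sqrt{2\pi}$. ∎

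To bound $1/V_N^*$ from above, we need only consider protocols with $1/V\ge v^2N-(1-v^2)(\lambda+\sqrt\lambda)$. By Eqs. (7) and (8), they satisfy the hypotheses of Lemma 3. Equation (8) and Chebyshev's inequality also give

$$P(\cos\delta\le0)\le V-1/(v^2N)=O(\lambda/N^2).$$

We now change measure, as in bandit lower bounds [23]. The substitution $\phi\to\phi+\pi$ shows that

$$\mathbb E[e^{-2X}1\{\cos\delta>0\}]=P(\cos\delta<0).$$

On $\{\cos\delta>0\}$, use $2(\lambda-X)_+\le\ln\lambda+N^2e^{-2X}/\lambda$. On the complement, use $|X|\le CN$. It follows that $\mathbb E(\lambda-X)_+=O(\ln\lambda)$.

Applying Eq. (15) when $W<0$ and Eq. (16) when $W\ge0$ gives

$$T\ge\lambda-W+W_--(\lambda-2\ell)_+-(\lambda-X)_+.$$

Since $\mathbb EW=0$, we conclude that $\mathbb ET\ge\lambda+(1-o(1))\sqrt{\lambda/(2\pi)}$. With $1/V\le F$, this proves one direction of Eq. (6). ∎

*Tracking stage. –* Let $\alpha=1+\eta\in[1,5/4]$ and $\Delta_k=\alpha/(vk)$. All constants here are uniform in $\alpha$. We first show that

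$$q_k\le Ck^{-\alpha}G,\qquad G=u^{-9/4}.$$

If $u\ge K/k$ with $K\ge4/v^2$, then $\Delta_k\le|\varepsilon|/2$. Taylor's theorem shows that the map (10) sends $G$ to

$$G+v\Delta_k(G\sin\varepsilon)'+O(\Delta_k^2G/u)\le G\left[1-\frac\alpha k-\frac{5\alpha(2-u)}{4k}+\frac{C_1}{k^2u}\right].$$

Take also $K\ge C_1$. Treating $u\le1$ and $u>1$ separately, the bracket is at most $1-\alpha/k+C_1/k^2$.

Set $A_k=A_1\prod_{i=2}^k(1-\alpha/i+C_1/i^2)$, which is comparable to $A_1k^{-\alpha}$. For $u<K/k$ we have $A_kG\ge cA_1K^{-9/4}k$, which exceeds $2k+1$ if $A_1$ is large. Starting from $q_1\le3$, induction gives $q_k\le A_kG$.

Put $u_k=1-\cos\varepsilon_{k+1}$ and $r_k=\mathbb Eu_k$. Since $u^{-1/4}$ is integrable on the circle, $\mathbb Eu_k^2\le Ck^{-\alpha}$. The identities

$$\mathbb E[\cos\varepsilon_{k+1}\mid\varepsilon_k]=\cos\Delta_k\cos\varepsilon_k+v\sin\Delta_k\,s_k^2,\qquad s_k^2=2u_{k-1}-u_{k-1}^2$$

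then give

$$r_k\le\left(1-\frac{2\alpha}k\right)r_{k-1}+\frac{\alpha^2}{2v^2k^2}+Ck^{-1-\alpha}.$$

For $k\ge3$ we have $(1-2\alpha/k)(k-1)^{-\alpha}\le(1-\alpha/k)k^{-\alpha}$. Induction therefore yields

$$r_k\le\frac{\alpha^2}{2(2\alpha-1)v^2k}+Ck^{-\alpha}\le\frac{1+\eta^2}{2v^2k}+Ck^{-1-\eta}.$$

Summing over the tracking stage, and using $\eta^2\lambda+1/\eta=O(\lambda^{1/3})$,

$$\mathbb ET_{\rm tr}\le\lambda+O(\lambda^{1/3}),\qquad\mathbb E\sum_{k\le n}s_k^4=O(\lambda^{1/3}).\tag{17}$$

Minkowski's inequality gives $\mathbb ET_{\rm tr}^2=O(N)$. For $\varepsilon_*=\phi-\theta_*$, the first two moments of $1-\cos\varepsilon_*$ are $O(1/N)$. In particular, $P(|\varepsilon_*|>a/2)=O(1/N)$, and Lemma 3 applies to this stage with estimate $\theta_*$.

*Verification stage. –* Until Eq. (19), $\ell$, $W$ and all sums refer to the tracking photons. Let $Z$ be the average of their likelihood $L$ over the circle. A record has probability $2^{-n}Z$, so $\mathbb E[1/Z]=1$.

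For $|z|\le v$, the cubic $z-z^2/2+z^3/3$ lies between $\ln(1+z)$ and $\ln(1+z)+Cz^4$. Apply this to each term of $\ell(\psi+\gamma)$, where $\psi\in\{\phi,\phi+\pi\}$ and $|\gamma|\le\pi/2$. The argument is

$$z=\pm vy_k(s_k+\cos\varepsilon_k\sin\gamma)+O(|s_k\sin\gamma|),$$

and every mixed term in the cubic is $O(|s_k\sin\gamma|)$. Hence

$$\ell(\psi+\gamma)\le\ell(\psi)+C\sum s_k^4-\frac{v^2n}2\sin^2\gamma+Y|\sin\gamma|,\tag{18}$$

where

$$Y=C\left(\sum|s_k|+\Big|\sum y_k\cos\varepsilon_k\Big|+\Big|\sum y_k\cos^3\varepsilon_k\Big|\right).$$

Each of the last two sums is a martingale with bounded increments plus a drift bounded by $\sum|s_k|$. Since $\mathbb Es_k^2=O(1/k)$, we have $\mathbb EY^2=O(n)$.

Suppose $|\varepsilon_*|\le a/2$. Outside $A\cup A'$ we have $|\sin\gamma|\ge\sin(a/2)$. Also $\ell(\psi)\le\sum|s_k|$. By Eq. (18), the posterior probability of that region is at most $e^{CY-cn}/Z$. Markov's inequality shows that the first abort has probability $O(1/N)$.

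Next use $Y|\sin\gamma|\le\frac14v^2n\sin^2\gamma+Y^2/(v^2n)$ and integrate Eq. (18) over $A'$. This gives

$$Q\le\frac C{Z\sqrt n}\exp\left[\ell(\phi+\pi)+C\sum s_k^4+\frac{Y^2}{v^2n}\right].$$

By Eq. (16),

$$H\le2W_++\tfrac32(\lambda-2\ell)_++C\sum s_k^4+\frac{Y^2}{v^2n}+\frac1Z+C.$$

When $|\varepsilon_*|>a/2$, use $H\le2\lambda$ instead. Lemma 3 and Eq. (17) then give

$$\mathbb EH\le(2+o(1))\sqrt{\lambda/(2\pi)}.\tag{19}$$

Given $\phi$ and the tracking record, the test variables $\sigma_ky_k$ are independent signs with mean $v\sin a\cos\varepsilon_*$. If $\phi\in A'$, this mean is at most $-b$. Then $e^\Lambda$ is a supermartingale, and the test passes with probability at most $e^{-H}$. Consequently,

$$P(\text{no abort},\ \phi\notin A)\le N^{-2}+\mathbb E[Qe^{-H}]\le2N^{-2}.\tag{20}$$

Let $\nu\le n$ be the number of test photons. If $\phi\in A$, the drift of $\Lambda$ is at least $2b^2$. Wald's identity bounds the conditional mean of $\nu$ by $H/(2b^2)+C$. Hoeffding's inequality bounds the conditional probability of not having passed after $i$ photons by $e^{-ci}$, for $i\ge C\lambda$. Since $P(\phi\notin A)=O(1/N)$,

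$$\mathbb E\nu\le\frac{\mathbb EH}{2b^2}+O(1),\qquad\mathbb E\nu^2=O(N),\qquad P(\text{abort})=O(1/N).$$

Each test photon adds at most $v^2\tan^2a+C|\sin\varepsilon_*|$ to $T$, and $\mathbb E[\nu|\sin\varepsilon_*|]=O(1)$ by Cauchy–Schwarz. The last stage adds at most $CN(\sin^2\varepsilon_*+1_{\rm abort})$. For the complete protocol, Eqs. (17) and (19) therefore give

$$\mathbb ET\le\lambda+\frac{1+o(1)}{\cos^4a}\sqrt{\frac\lambda{2\pi}},\qquad\mathbb ET^2=O(N).\tag{21}$$

*Final error. –* Put $M=v^2N$. Let $\mathcal D$ be the event that there is no abort and $\sum_{k\le N}\sin^2(\theta_*-\theta_k)\le a^2N$. It is determined before the last stage begins. The sum is at most $2T/v^2+2N\sin^2\varepsilon_*$, whose second moment is $O(N)$. Hence $P(\mathcal D^c)=O(1/N)$.

It suffices to exhibit one estimator with the required risk. The last stage contains at least $N/3$ photons. After an abort, their click frequencies estimate $(\cos\phi,\sin\phi)$ with conditional mean square error $O(1/N)$. If $\mathcal D$ fails without an abort and $\phi\in A$, inverting their frequency on $A$ achieves the same order. By Eq. (20), the cases $\mathcal D^c$ and $\phi\notin A$ together contribute $O(N^{-2})$ to $R$.

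On $\mathcal D$, use the mean of the posterior restricted to $A$. The formula for $j_k$ gives $|j_k-v^2|\le2|z_k|/(1-v)^2$. For every $\psi\in A$, we have $\sum|\sin(\psi-\theta_k)|\le2aN$, and therefore $J(\psi)\ge M/2$. The Brascamp–Lieb inequality yields

$$R\le\mathbb E[1_{\mathcal D,\ \phi\in A}/J]+O(N^{-2}).$$

For $J\ge M/2$,

$$\frac1J\le\frac1M-\frac{J-M}{M^2}+\frac{2(J-M)^2}{M^3}.$$

The right side is positive for every real $J$, so the indicator can be dropped after this substitution. Furthermore, $J-M+(1-v^2)T$ is a martingale with bounded increments, so Eq. (21) gives $\mathbb E(J-M)^2=O(N)$. Thus

$$R\le\frac1M+\frac{(1-v^2)\,\mathbb ET}{M^2}+O(N^{-2}),$$

and hence $1/V\ge M-(1-v^2)\mathbb ET-O(1)$. Inserting Eq. (21), and letting $N\to\infty$ and then $a\to0$, completes the proof of Theorem 3. ∎
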